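\documentclass[journal,onecolumn]{IEEEtran}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Elow}{\underline{E}_{\mathrm b}}
\newcommand{\Eup}{\overline{E}_{\mathrm b}}
\DeclareMathOperator{\err}{err}

\begin{document}

\title{The Error Exponent of Symmetry Breaking\\ over Multiway Channels Is Uncomputable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that $J$ identical users share a finite memoryless channel that treats them alike, and must end up with $J$ distinct identifiers. Zhang, Combes and Yang asked how fast the error probability of this task can decay, and gave single-letter bounds on its exponent. We prove that, for every $J\geq3$, no algorithm can compute this exponent, approximate it, or decide whether the error probability can be made to vanish at all. From an instance of the word problem for semigroups we construct a channel with rational transition probabilities. Its optimal error probability is zero at some blocklength if the two words are equal, and is bounded away from zero at all blocklengths otherwise. The proof rests on a simulation theorem: for every finite set of randomized gates, there is a channel whose optimal error probability at blocklength $n$ equals, within a factor independent of $n$, the least failure probability of a circuit of at most $n-1$ gates. Its converse half shows that every good protocol for this channel, however long and adaptive, is close to one that merely passes outputs from one channel use to another. We also characterize feasibility for channels without zero entries, and show that for two users the exponent includes the Shannon capacity of graphs. Undecidability for two users remains open.
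\end{abstract}

\section{Introduction}

Identical devices that share a medium usually need distinct names before they can cooperate. Zhang, Combes and Yang \cite{zcy} recently turned this classical task of distributed computing into a problem of Shannon theory. In their model, $J$ users run one randomized algorithm over a discrete memoryless channel that is invariant under permutations of the users. After $n$ channel uses, each of them must hold a different number in $\{1,\dots,J\}$. The central quantity is the exponent of the least error probability. It is bounded in \cite{zcy} from above by a single-letter change-of-measure converse, and from below by random coding and interactive schemes. The bounds are shown to meet in two examples with two users, and sharper converses are left as an open problem.

The alphabets are finite, the channel has no memory, and the users have to settle only a bounded number of bits. One would therefore expect a formula for the exponent, or at least a test for the channels on which the error probability can be driven to zero. We show that, with three or more users, there is no computable formula and no such test.

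The reason is that the users can supply the memory that the channel lacks. Our channel deals them shares of a secret state. When they feed the shares back, it reconstructs the state, applies a gate, and deals shares of the result. It hands out distinct identifiers only in exchange for shares of an accepting state. Labeled users could write down such shares in advance. Anonymous users cannot, because the shares of a state are distinct, so that forging them is itself a symmetry-breaking problem.

The main work is the converse. The users may apply arbitrary functions to arbitrarily long histories, and may try to combine many failed attempts into a successful one. We must show that this gains them at most a constant factor. A loss in every channel use, however small, would be fatal, because the simulated computation has no computable bound on its length.

\subsection{Related Work}

The closest work is \cite{zcy}, whose model we use unchanged. Other uncomputability results in information theory have different sources. Elkouss and P\'erez-Garc\'ia \cite{epg} embed probabilistic automata in channels with memory. Boche and Deppe \cite{bd} study the point-to-point reliability function when the transition probabilities are computable real numbers, which cannot even be tested for zero. Li \cite{li} proves that exact solvability of network coding is undecidable, with the network as part of the input. Here the channel is memoryless and rational, the number of users is fixed, and the two cases are separated by a gap. In distributed computing, Gafni and Koutsoupias \cite{gk} reduce a word problem to the solvability of tasks by three asynchronous processors. Their medium is fixed and their task varies, whereas our task is fixed and our system is synchronous and stochastic.

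On the channels of our main theorem no user can send anything to another, so the users can only process correlations. For two parties and a channel without inputs, this is non-interactive simulation, whose gap version is decidable \cite{gks,dmn}. With inputs, it resembles the wiring of nonlocal boxes, for which Beigi and Gohari \cite{bg} record decidability as an open question. Their question concerns two labeled parties who may use the boxes in different orders, and we do not settle it.

Several of our tools come from elsewhere. Our secret-sharing scheme is a zero-error relative of non-malleable codes \cite{dpw}. Its random construction uses a decoupling idea from that literature \cite{cg}, and the deletion method of \cite{eh}. Our converse is an adaptive analogue, with a different proof, of the theorem that optimal colorings of powers of a complete graph depend on one coordinate \cite{gl,adfs}. It uses the hypercontractivity of Ahlswede and G\'acs \cite{ag}, which is known to survive wirings \cite{bg}. Linking bounded messages by fresh nonces is the device behind the undecidability of secrecy for security protocols \cite{dlms}.

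\subsection{Contributions}

\begin{enumerate}
\item \emph{Undecidability.} For every $J\geq3$, zero-error symmetry breaking, reliable symmetry breaking and positivity of the exponent are all undecidable. No computable converse is tight for all channels (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}).
\item \emph{Inapproximability.} The exponent cannot be approximated even when it is promised to be positive and finite (Theorem~\ref{thm:approx}).
\item \emph{A simulation theorem.} Every finite system of randomized gates is realized by a channel whose optimal error probability matches that of the best circuit up to a constant factor, at every blocklength (Theorem~\ref{thm:sim}).
\item \emph{Other channels.} If all transition probabilities are positive, reliable symmetry breaking is possible exactly when some user can signal to another (Proposition~\ref{prop:positive}). For two users and deterministic channels, the exponent includes the Shannon capacity of every graph (Proposition~\ref{prop:graph}).
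\end{enumerate}

Section~\ref{sec:model} states the problem and the main results. Section~\ref{sec:channel} builds the channel and Section~\ref{sec:converse} proves its converse. Section~\ref{sec:word} applies the construction to the word problem, and Section~\ref{sec:other} treats channels outside it. The appendix constructs the secret-sharing scheme.

\section{The Symmetry-Breaking Problem and the Main Results}
\label{sec:model}

\subsection{Notation}

We write $[m]=\{1,\dots,m\}$. Logarithms are natural and $-\log0=\infty$. The \emph{support graph} of a pair of finite random variables is the bipartite graph on their two ranges whose edges are the pairs of positive probability. A hypergraph is a family of $J$-element sets, called \emph{edges}, of \emph{points}. Two distinct points on a common edge are \emph{neighbors}. A \emph{cycle} of length $k\geq2$ consists of distinct points $v_1,\dots,v_k$ and distinct edges $e_1,\dots,e_k$ with $v_i,v_{i+1}\in e_i$, the indices being cyclic.

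\subsection{Channels and Protocols}

A channel is a law $P(y_1,\dots,y_J\mid x_1,\dots,x_J)$ on finite alphabets, used independently in each time slot. It is \emph{symmetric} if it is unchanged when the same permutation is applied to the inputs and to the outputs. It is \emph{rational} if all its entries are rational.

In a protocol of blocklength $n$, the users have common randomness $C$ and independent, identically distributed private seeds $S_1,\dots,S_J$. User $j$ sends $X_j[i]=f_i(C,S_j,Y_j[1],\dots,Y_j[i-1])$ in slot $i$, and finally chooses $Z_j=g(C,S_j,Y_j[1],\dots,Y_j[n])\in[J]$. The maps $f_i$ and $g$ do not depend on $j$. An error occurs if two of the $Z_j$ are equal. Let $\epsilon_n^\star(P)$ be the infimum of the error probability, and put
\[
\Elow(P)=\liminf_{n\to\infty}-\frac1n\log\epsilon_n^\star(P),\qquad
\Eup(P)=\limsup_{n\to\infty}-\frac1n\log\epsilon_n^\star(P).
\]
Symmetry breaking is \emph{reliable} if $\epsilon_n^\star(P)\to0$. In lower bounds we may fix the value of $C$, and we always do so.

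Call a channel \emph{mute} if the law of each single output $Y_j$ depends only on $x_j$, and \emph{signaling} otherwise. On a signaling channel, independent uniform inputs give positive mutual information between $Y_j$ and the other inputs, conditionally on $X_j$. By \cite[Th.~2 and Prop.~3]{zcy}, it follows that
\begin{equation}
\Elow(P)>0\quad\text{for every signaling symmetric channel.}
\label{eq:signal}
\end{equation}

\subsection{Main Results}

An instance of the \emph{word problem} consists of a finite alphabet, finitely many relations $u=v$ between nonempty words, and two nonempty words $w,w'$. It is \emph{positive} if $w$ can be turned into $w'$ by repeatedly replacing a factor equal to one side of a relation by the other side. No algorithm decides whether an instance is positive \cite{post}.

\begin{theorem}[Undecidability of symmetry breaking]
\label{thm:main}
Fix $J\geq3$. There is an algorithm that maps each instance of the word problem to a mute, rational, symmetric channel $P$ for $J$ users, such that
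\begin{enumerate}[label=(\roman*)]
\item if the instance is positive, then $\epsilon_n^\star(P)=0$ for all large $n$;
\item otherwise, $\inf_n\epsilon_n^\star(P)>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}[No test and no tight converse]
\label{cor:main}
Fix $J\geq3$. For rational symmetric channels, each of the following is undecidable: whether $\epsilon_n^\star=0$ for some $n$, whether symmetry breaking is reliable, whether $\Elow>0$, and whether $\Eup>0$. Moreover, for every algorithm that outputs only valid upper bounds on $\Eup$, there is a channel with $\Eup=0$ on which it never outputs a finite bound.
\end{corollary}
\begin{proof}
All four properties hold in case (i) and fail in case (ii). A finite bound on $\Eup$ certifies case (ii). If the algorithm always found one in that case, running it alongside a search for a derivation of $w'$ from $w$ would decide the word problem.
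\end{proof}

The phenomenon is not confined to mute channels or to infinite exponents.

\begin{theorem}[Inapproximability of the exponent]
\label{thm:approx}
Fix $J\geq3$ and a rational $\zeta\in(0,1)$. There is an algorithm that maps each instance of the word problem to a signaling, rational, symmetric channel for $J$ users, such that
\[
\log2\leq\Elow\leq\Eup\leq\log2+\zeta\quad\text{if the instance is positive},\qquad
0<\Elow\leq\Eup\leq\zeta\quad\text{otherwise}.
\]
\end{theorem}

From now until Section~\ref{sec:other}, $J\geq3$ is fixed.

\section{Channels That Simulate Circuits}
\label{sec:channel}

\subsection{Machines and Circuits}

\begin{definition}[Machine]
A \emph{machine} $\cM$ consists of a finite nonempty set $\cQ$ of states, a set $\cQ_{\mathrm{acc}}\subseteq\cQ$ of accepting states, and a finite set of gates. Gate $a$ has $r_a\geq0$ input \emph{ports}, a domain $\cD_a\subseteq\cQ^{r_a}$, and a rational transition kernel $A_a$ from $\cD_a$ to $\cQ$.
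\end{definition}

A \emph{circuit} is a nonempty list of nodes. Each node carries a gate, each of its ports is attached to an earlier node, and every node but the last feeds at least one port. The nodes are evaluated in order. Each draws its value once from its kernel, and that value may be read many times. The circuit \emph{fails} if the inputs of some node are outside its domain, or if the last value is not accepting. Let $\delta_m(\cM)$ be the least failure probability of a circuit with at most $m$ nodes, or $1$ if there is none.

\subsection{A Rigid Secret-Sharing Scheme}

A state will be shared by giving the users the $J$ points of a random edge whose color is that state.

\begin{lemma}[Rigid hypergraph]
\label{lem:hyper}
For every finite nonempty set $\cQ$, there are a set $V$ of at least $2J$ points, pairwise disjoint hypergraphs $R_q$ on $V$ for $q\in\cQ$, and rational laws $\omega_q$ with support $R_q$, such that:
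\begin{enumerate}[label=(H\arabic*),leftmargin=3em]
\item the union $R=\bigcup_qR_q$ has no cycle of length $2$, $3$ or $4$;
\item each $R_q$ is connected on $V$, and a uniform point of an edge drawn from $\omega_q$ is uniform on $V$;
\item if $f:V\to V$ maps every edge of some $R_q$ onto an edge of $R$, then $f$ is the identity.
\end{enumerate}
\end{lemma}

The proof is in the appendix. The three properties can be checked, so an exhaustive search finds such a structure.

A tuple in $V^J$ is \emph{valid} if it is an ordering of an edge of $R$. Its \emph{color} is the $q$ for which $R_q$ contains that edge. By (H1), two distinct edges share at most one point, and the following hold.
\begin{itemize}[leftmargin=3em]
\item[(U)] Two valid tuples never differ in exactly one entry.
\item[(G)] Let two distinct edges meet in $u$, and let $v$ and $v'$ be points other than $u$, one on each. Then $v$ and $v'$ are not neighbors, and $u$ is their only common neighbor.
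\end{itemize}

\begin{lemma}[Maps of one edge]
\label{lem:edge}
Let $e$ be a set of size $J$ and $f_1,\dots,f_J:e\to V$. Suppose that $(f_1(b_1),\dots,f_J(b_J))$ is valid for every ordering $(b_1,\dots,b_J)$ of $e$. Then either every $f_j$ is constant, or all $f_j$ are the same bijection onto an edge.
\end{lemma}
\begin{proof}
We first show that two orderings that differ by a swap are mapped to the same edge. For $J\geq4$, their images share $J-2\geq2$ points. For $J=3$, the $i$-th even ordering and the $k$-th odd ordering agree in exactly one position; let $z_{ik}$ be the image entry there. The rows and columns of the array $(z_{ik})$ are the six image edges. Suppose that row $1$ and column $1$ are different edges. For $k=2,3$, the point $z_{2k}$ is a common neighbor of $z_{1k}$ and $z_{21}$, so $z_{2k}=z_{11}$ by (G). Then row $2$ has a repeated point, which is impossible.

Hence $\{f_i(b),f_j(b')\}=\{f_i(b'),f_j(b)\}$ whenever $i\neq j$ and $b\neq b'$. Thus $f_i(b)\neq f_i(b')$ implies $f_j(b)=f_i(b)$ for all $j$. If some $f_i$ is not constant, this applies to every $b$, so all the maps coincide.
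\end{proof}

\subsection{The Channel}

Given $\cM$, take the structure of Lemma~\ref{lem:hyper} for its state set, and fix an edge $e_\star\in R$. The points of $e_\star$ will serve as the $J$ identifiers. Add a gate $\star$ with one port and domain $\cQ_{\mathrm{acc}}$. Put $\cY_\star=e_\star$, and $\cY_a=V$ for every other gate.

\begin{definition}[Channel of a machine]
\label{def:channel}
An input of the channel $P_\cM$ names a gate $a$ and puts a point of $V$, called a \emph{share}, on each of its ports. Outputs are points of $V$. If user $j$ names $a_j$, the slot is of one of three kinds.
\begin{itemize}
\item It is \emph{mixed} if the $a_j$ are not all equal. The outputs are independent, and $Y_j$ is uniform on $\cY_{a_j}$.
\item It is \emph{legal} if all users name the same gate $a$, the $J$ shares on each port form a valid tuple, and the list of their colors is in the domain of $a$. If $a\neq\star$, the channel applies $A_a$ to these colors to draw a state $q$, and then draws an edge $e$ from $\omega_q$. If $a=\star$, it takes $e=e_\star$. The output tuple is a uniformly random ordering of $e$.
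\item It is \emph{illegal} otherwise. The output tuple is uniform among the tuples in $\cY_a^J$ that have a repeated entry, where $a$ is the common gate.
\end{itemize}
\end{definition}

The channel is rational and symmetric. A \emph{read map} of a gate $a\neq\star$ is the identity of $V$. A \emph{read map} of $\star$ is any bijection from $e_\star$ onto an edge; such maps describe the forgeries that become possible once the users hold distinct identifiers.

\begin{lemma}[One channel use]
\label{lem:slot}
Fix any inputs.
\begin{enumerate}[label=(\roman*)]
\item $Y_j$ is uniform on $\cY_{a_j}$. In particular, $P_\cM$ is mute.
\item For $i\neq j$, the support graph of $(Y_i,Y_j)$ is connected.
\item Suppose that maps $f_j:\cY_{a_j}\to V$ send every possible output tuple to a valid tuple. Then either every $f_j$ is constant, or the slot is legal and all $f_j$ equal one read map of its gate.
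\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from (H2). In a mixed or illegal slot every pair of values is possible, since $J\geq3$. In a legal slot, the support graph contains the bipartite double cover of the neighbor graph of some $R_q$, or of $e_\star$. That neighbor graph is connected and contains a triangle, which gives (ii).

In a mixed or illegal slot, any two values of $Y_j$ extend to possible tuples that agree in all other entries. (In the illegal case, make two other entries equal.) By (U), $f_j$ is constant. For a legal slot with gate $\star$, part (iii) is Lemma~\ref{lem:edge}. For another legal slot, take a state $q$ that can be drawn, and apply Lemma~\ref{lem:edge} to each edge of $R_q$. At a point $v$ of the edge, the values $f_1(v),\dots,f_J(v)$ are distinct under its first alternative and equal under its second. Since $R_q$ is connected, the same alternative holds on every edge. So either each $f_j$ is constant on $V$, or the $f_j$ coincide and (H3) applies.
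\end{proof}

\begin{theorem}[Simulation theorem]
\label{thm:sim}
For every machine $\cM$ there is $c>0$ such that, for all $n\geq1$,
\[
c\,\delta_{n-1}(\cM)\leq\epsilon_n^\star(P_\cM)\leq\delta_{n-1}(\cM).
\]
\end{theorem}
\begin{proof}[Proof of the upper bound]
Take a circuit with at most $n-1$ nodes. The users spend one slot on each node. They name its gate, and each puts on each port its own output from the slot of the attached node. They then pass the last output to $\star$ and take the result as their identifier. In spare slots they all send one fixed input. Until the first illegal slot, the colors of the output tuples evolve exactly as the values of the nodes. If the circuit does not fail, the slot of $\star$ is legal and the identifiers are distinct.
\end{proof}

\section{The Converse: Good Protocols Are Circuits}
\label{sec:converse}

Throughout this section the channel is $P_\cM$, and $p$ is its smallest positive entry. No constant depends on the blocklength $n$.

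\subsection{Programs and Plans}

The converse follows an execution through time, so it must allow the users to be in different situations. A \emph{program at time $t$} is a deterministic rule for one user in slots $t+1,\dots,n$. It chooses each input from the user's own outputs since time $t$, and finally announces a point of $V$. A \emph{team} is a tuple $F=(F_1,\dots,F_J)$ of programs at the same time. It \emph{errs} if the announced tuple is not valid, and $\err(F)$ is the probability of this event.

Let $F_j|y_j$ be the program that remains after the output $y_j$ in slot $t+1$. For each possible output tuple $y$, the team $(F_j|y_j)_j$ is a \emph{successor} of $F$. The number $\err(F)$ is an average of the error probabilities of the successors, with weights at least $p$. By Lemma~\ref{lem:slot}(i), each output of a user is uniform given the past of all users. Hence the law of a user's output sequence depends only on its own program.

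\begin{definition}[Plan]
A \emph{plan} at time $t$ consists of a set $T\subseteq\{t+1,\dots,n\}$, a gate $a_i$ for each $i\in T$, and a \emph{source} for each port. The ports are those of the gates in the slots of $T$, together with a \emph{final port} for the announcement. A source is either a constant in $V$ or a pair $(i,\phi)$, where $i\in T$ precedes the port and $\phi$ is a read map of $a_i$. Every $i\in T$ must occur in some source.
\end{definition}

Thus every slot of $T$ leads to the final port through a chain of sources. A program \emph{follows} a plan on a given output sequence if it names $a_i$ in each slot $i\in T$ and puts on each port the prescribed constant or the value $\phi(Y[i])$. Let $d(F_j,\ell)$ be the probability that $F_j$ does not follow $\ell$. We call $F_j$ \emph{faithful} to $\ell$ if $d(F_j,\ell)=0$. A faithful program remains faithful after each slot, to the plan in which the sources from that slot have become constants.

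The \emph{repair} of $F_j$ with respect to $\ell$ acts as $F_j$ until $F_j$ would first depart from $\ell$, and follows $\ell$ from then on. It is faithful, and substituting it for $F_j$ changes $\err$ by at most $d(F_j,\ell)$.

Plans $\ell_1,\dots,\ell_J$ are \emph{matched} if they differ only in the values of their constants, and the $J$ constants at each constant port form a valid tuple.

\begin{lemma}[Plans are far apart]
\label{lem:unique}
If $\ell\neq\ell'$, then $d(F_j,\ell)+d(F_j,\ell')\geq1/J$ for every program $F_j$.
\end{lemma}
\begin{proof}
We show that both plans are followed with probability at most $1-1/J$. This is clear if they give different gates to a common slot. Otherwise, moving back from the final port, we find a common port with different sources. The claim is clear if both are constants. If not, let $(i,\phi)$ be the later source. To follow both plans, $\phi(Y[i])$ must equal either a value fixed before slot $i$, or $\phi'(Y[i])$ for a read map $\phi'\neq\phi$ of the same gate. Since $\phi$ is injective and $Y[i]$ is uniform, the first event has probability at most $1/J$. In the second case the gate is $\star$, and the probability is at most $1-1/J$.
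\end{proof}

\subsection{A Single Deviating User Is Caught}

\begin{lemma}[One free user]
\label{lem:free}
Suppose that $F_i$ is faithful to $\ell_i$ for every $i\neq j$. If no plan $\ell_j$ makes $\ell_1,\dots,\ell_J$ matched, then $\err(F)\geq p$. Otherwise $\ell_j$ is unique, and
\[
\PP\{\text{the team errs and $F_j$ does not follow $\ell_j$}\}\geq p\,d(F_j,\ell_j).
\]
\end{lemma}
\begin{proof}
Uniqueness follows from (U). Take $j=J$, and condition on the whole output sequence of user $J$, which fixes all its actions. By Lemma~\ref{lem:slot}(i), the slots are still generated in order, the other outputs in each slot being drawn from their conditional law given $Y_J$. Every possible outcome of a slot has conditional probability at least $p$. Assume that the conditional probability of erring is less than $p$. It suffices to show that user $J$ then follows a plan that completes a matched tuple.

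Declare the final port \emph{reached}. Call a reached port \emph{regular} if $\ell_1,\dots,\ell_{J-1}$ give it the same source $(i,\phi)$ and give slot $i$ the same gate, and if user $J$ names this gate in slot $i$ and puts $\phi(Y_J[i])$ on the port. In that case, declare the ports of slot $i$ reached.

An invalid tuple on a reached port makes the team err. Indeed, it makes its slot illegal, so the outputs have a repeated entry. The regular port fed by this slot then has a repeated entry as well, and so on up to the final port.

Consider a reached port that is not regular. We claim that $\ell_1,\dots,\ell_{J-1}$ all have constants there. Suppose not, and let $i$ be the latest slot among their sources at this port, say in $\ell_1$. Condition on everything before slot $i$. The tuple on the port is
\[
(f_1(Y_1[i]),\dots,f_{J-1}(Y_{J-1}[i]),u),
\]
where $u$ is fixed, $f_1$ is a read map, and each other $f_k$ is a read map or a constant. We show that some possible outcome makes it invalid, contrary to our assumption.

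If slot $i$ is mixed or illegal, two possible outcomes differ only in $Y_1[i]$. (In the illegal case, take $Y_2[i]=Y_J[i]$.) By (U), one of them gives an invalid tuple.

If slot $i$ is legal, then for some edge $e$, all orderings of $e$ that end in $Y_J[i]$ are possible. Suppose that they all give valid tuples. Let $1<k<J$, let $b,b'\in e\setminus\{Y_J[i]\}$ be distinct, and compare two orderings that differ by exchanging $b$ and $b'$ between users $1$ and $k$. They give the same edge. For $J\geq4$ this is because they share two points. For $J=3$, two different edges would meet in $u$ and contain $f_1(b)$ and $f_1(b')$ respectively. These two points are neighbors on the edge $f_1(e)$, contrary to (G). Therefore
\[
\{f_1(b),f_k(b')\}=\{f_1(b'),f_k(b)\},
\]
and since $f_1$ is injective, $f_k(b)=f_1(b)$ and $f_k(b')=f_1(b')$. So $f_k$ is a read map that agrees with $f_1$ on $e\setminus\{Y_J[i]\}$, and by (U) it equals $f_1$. Again by (U), $u=f_1(Y_J[i])$. The port is then regular, a contradiction. This proves the claim.

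At a reached port that is not regular, the tuple is therefore deterministic, and so it is valid. It follows that all ports of $\ell_1,\dots,\ell_{J-1}$ are reached and that these plans differ only in their constants. User $J$ follows the same plan with its own shares as constants, and the $J$ plans are matched.
\end{proof}

\subsection{Rare Deviations Seldom Coincide}

We use the following inequality of Ahlswede and G\'acs \cite{ag}. If the support graph of $(A,A')$ is connected, there is $s\in(1,2)$ such that
\begin{equation}
\EE[f(A)g(A')]\leq\EE[f(A)^2]^{1/2}\,\EE[g(A')^s]^{1/s}\quad\text{for all }f,g\geq0.
\label{eq:hc}
\end{equation}
(Normalize $\EE g=1$. Connectedness gives $\|\EE[g\mid A]\|_2^2\leq1+\rho\operatorname{Var}g$ with $\rho<1$. For $s$ near $2$, this is at most $\|g\|_s^2$, by Taylor's formula near $g\equiv1$ and by compactness elsewhere.) By Lemma~\ref{lem:slot}(ii), one value of $s$ serves for the finitely many laws of a pair of outputs. Put $\kappa=1/s-1/2>0$.

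\begin{lemma}[Small events]
\label{lem:small}
For any team and any $i\neq j$, let $B_i$ and $B_j$ be events determined by the outputs of users $i$ and $j$ respectively, each of probability at most $x$. Then $\PP(B_i\cap B_j)\leq x^{1+\kappa}$.
\end{lemma}
\begin{proof}
Let $\alpha_t$ be the probability of $B_i$ given the outputs of user $i$ up to time $t$, and define $\alpha'_t$ likewise for $j$. Given the past of all users up to time $t$, the variable $\alpha_{t+1}$ is a function of $Y_i[t+1]$ with mean $\alpha_t$, because the channel is mute. The same holds for $\alpha'_{t+1}$. By \eqref{eq:hc}, $\alpha_t^{1/2}(\alpha'_t)^{1/s}$ is a supermartingale. It starts below $x^{1+\kappa}$ and ends at the indicator of $B_i\cap B_j$.
\end{proof}

Fix $\beta\in(0,\frac1{4J})$ with $J\beta^\kappa\leq p/2$, and put $L=2/p$. Call a team \emph{locked} if there are matched plans with $d(F_j,\ell_j)\leq\beta$ for all $j$. By Lemma~\ref{lem:unique}, a program is within $\beta$ of at most one plan. At time $n$, a team is locked exactly when its announcement is valid.

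\begin{lemma}[Self-improvement]
\label{lem:improve}
A locked team satisfies $\max_jd(F_j,\ell_j)\leq L\err(F)$.
\end{lemma}
\begin{proof}
Let $x\leq\beta$ be the maximum, attained by user $j$. Run $F_j$ with the repairs of the other programs. Let $B_i$ be the event that the outputs of user $i$ lead $F_i$ to depart from $\ell_i$; it has probability at most $x$. By Lemma~\ref{lem:free}, with probability at least $px$ the event $B_j$ occurs and the team errs. By Lemma~\ref{lem:small}, $B_j$ occurs together with another $B_i$ with probability at most $Jx^{1+\kappa}\leq px/2$. An execution in which no $B_i$ with $i\neq j$ occurs is also an execution of $F$, with the same probability. Hence $\err(F)\geq px/2$.
\end{proof}

\subsection{Good Teams Are Locked}

Lemma~\ref{lem:improve} creates a gap: a team with a very small error probability is either not locked or very close to its plans. It can therefore become locked only by a jump. We show that such a jump always comes with a risk of error. This risk is charged once per execution, which is why nothing accumulates over time.

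\begin{proposition}[Locking]
\label{prop:lock}
For each $k\in\{0,\dots,J-1\}$ there is $\eta_k\in(0,p\beta]$ with the following property. Every team, at any time, that has at least $k$ faithful programs and error probability less than $\eta_k$ is locked.
\end{proposition}
\begin{proof}
For $k=J-1$, Lemma~\ref{lem:free} allows $\eta_{J-1}=p\beta$. Let $k\leq J-2$, assume the statement for $k+1$, and put $\eta=\eta_{k+1}/(2+2L)$, so that $L\eta\leq\beta$. Consider teams in which a given set of $k$ users is faithful. Their successors have the same property.

\emph{Claim.} If all successors of such a team $F$ have error probability at most $\eta$, and one of them is locked, then $F$ is locked.

Choose two users $u,v$ outside the given set. Suppose that the successor after $y$ is locked, and let $y'$ be a possible output tuple with $y'_u=y_u$. By Lemma~\ref{lem:improve}, the program $F_u|y_u$ is within $L\eta$ of a plan $\ell$. In the successor after $y'$, replace this program by its repair. The new team has $k+1$ faithful programs and error probability at most $(1+L)\eta<\eta_{k+1}$. So it is locked, and by Lemma~\ref{lem:unique} the plan of user $u$ is $\ell$. Since $L\eta\leq\beta$, the successor after $y'$ is locked as well. The same argument applies to $v$. The support graph of $(Y_u,Y_v)$ is connected, so all successors are locked.

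For each user $j$ and each of its possible outputs $y_j$, let $\ell_j(y_j)$ be the unique plan within $\beta$ of $F_j|y_j$. These plans are matched on every possible output tuple. By connectedness, they all differ only in their constants. At a constant port, let $f_j(y_j)$ be the constant of $\ell_j(y_j)$. The maps $f_j$ send every possible output tuple to a valid tuple. By Lemma~\ref{lem:slot}(iii), either they are all constant, or the current slot $t+1$ is legal and they all equal one read map $\phi$.

Define a plan $\ell_j$ at time $t$ as follows. Keep the constant $f_j$ at each port of the first type, and use the source $(t+1,\phi)$ at each port of the second type. If there is a port of the second type, add slot $t+1$ to the plan, with the gate named by the users and with the shares sent by user $j$ as constants. These shares form valid tuples, because the slot is legal. The plans $\ell_j$ are thus matched. Moreover, $d(F_j,\ell_j)$ is the average over $y_j$ of $d(F_j|y_j,\ell_j(y_j))$, which is at most $\beta$. This proves the claim.

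Now run a team that is not locked, and stop at the first time at which the current team has a locked successor. The current team is then still not locked. By the claim, one of its successors has error probability above $\eta$, so the conditional probability of erring is at least $p\eta$. If we never stop, the team at time $n$ is not locked, and it errs. Hence $\err(F)\geq p\eta$, and $\eta_k=p\eta$ works.
\end{proof}

\subsection{Proof of the Lower Bound in Theorem~\ref{thm:sim}}

Take a protocol of blocklength $n$ with error probability $\epsilon$, and identify $[J]$ with $e_\star$. A tuple of identifiers is valid exactly when its entries are distinct. The seeds give the users independent, identically distributed programs at time $0$, and $\EE\err(F)=\epsilon$. If $\epsilon\geq\eta_0/10$, the bound holds with any $c\leq\eta_0/10$. Assume that $\epsilon<\eta_0/10$. With probability at least $9/10$ we have $\err(F)\leq10\epsilon$, and then $F$ is locked by Proposition~\ref{prop:lock}.

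Anonymity now rules out constants. Order the ports by slot and position. Let $U_j$ be the first constant of the plan within $\beta$ of $F_j$, or a dummy symbol if there is no such plan or constant. The $U_j$ are independent and identically distributed. Let $\pi=\max_{v\in V}\PP\{U_1=v\}$. The tuple $(U_1,\dots,U_J)$ is valid with probability at most $\pi$, by (U). This probability is also at most $1-\pi^2$, since validity requires $U_1\neq U_2$. It is therefore less than $2/3$.

Hence some realization $F$ is locked, has $\err(F)\leq10\epsilon$, and has plans without constants. Its plans are then a single plan $\ell$. By Lemma~\ref{lem:improve}, the team of repairs has error probability at most $10(1+JL)\epsilon$.

The source of the final port is a slot with gate $\star$. Otherwise, following $\ell$ would require a uniform point of $V$ to lie in $e_\star$, which has probability at most $1/2<1-\beta$. Let $i$ be the first slot of $\ell$ with gate $\star$. The slots that lead to $i$ through chains of sources carry gates of $\cM$, and they form a circuit with at most $n-1$ nodes. For the team of repairs, the colors in these slots evolve as the values of the circuit until the first illegal slot. If the circuit fails, one of these slots or slot $i$ is illegal. The resulting repeated entry propagates to the final port, and the team errs. Thus $\delta_{n-1}(\cM)\leq10(1+JL)\epsilon$, and the theorem holds with
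\[
c=\min\Bigl\{\frac{\eta_0}{10},\frac1{10(1+JL)}\Bigr\}.\tag*{$\blacksquare$}
\]

\section{Application: The Word Problem}
\label{sec:word}

A circuit can store a long word, one letter per node, but its gates must check that the letters they read are really adjacent. We mark each boundary between letters with a random bit. The users never learn these bits, so they can pass the check with certainty only by presenting two copies of the same bit.

Fix an instance of the word problem. A \emph{stamped word} is a word with a stamp from $\{0,1,\triangleright,\triangleleft\}$ at each end and between any two consecutive letters. A list of stamped letters is a \emph{chain for $u$} if it spells $u$ and the right stamp of each letter equals the left stamp of the next. The states of the machine are the stamped versions of $w$, of the single letters and of the sides of the relations, together with one accepting state $\mathsf{acc}$. There are four kinds of gates. A \emph{fresh} bit is uniform and independent of all earlier draws.
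\begin{itemize}
\item \textsf{Start} has no port. It outputs $w$ with outer stamps $\triangleright$ and $\triangleleft$ and fresh bits inside.
\item \textsf{Pick}$_{u,k}$ reads a stamped version of the word $u$, and outputs its $k$-th letter with the two adjoining stamps.
\item \textsf{Rewrite}$_{u,v}$ exists for each relation, in both directions. It reads a chain for $u$ on $|u|$ ports, and outputs $v$ with the outer stamps of the chain and fresh bits inside.
\item \textsf{Finish} reads a chain for $w'$ with outer stamps $\triangleright$ and $\triangleleft$, and outputs $\mathsf{acc}$.
\end{itemize}
All other inputs are outside the domains.

\begin{proposition}[The word machine]
\label{prop:word}
If the instance is positive, then $\delta_m=0$ for all large $m$. Otherwise $\delta_m\geq1/2$ for all $m$.
\end{proposition}
\begin{proof}
Given a derivation of $w'$ from $w$, carry it out with \textsf{Start}, \textsf{Rewrite} and \textsf{Pick}, keeping one node for each letter of the current word. These nodes always form a chain with outer stamps $\triangleright$ and $\triangleleft$. Apply \textsf{Finish}, and discard the nodes that do not lead to it. This circuit never fails.

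Conversely, take a circuit that fails with probability less than $1/2$. Give each fresh bit its own name, and let $\triangleright$ and $\triangleleft$ be their own names. The word held by a node is fixed by its gate, and each of its stamps is a copy of a name determined by the circuit. Call a node \emph{sound} if it reads the right words and all stamps that its domain requires to be equal have the same name. Suppose that there is a first unsound node. No earlier node can fail, and this node either reads a wrong word or compares two different names, whose values agree with probability at most $1/2$. This is a contradiction. So all nodes are sound, and the last one is \textsf{Finish}.

Work in the monoid presented by the relations. We assign an element $h(x)$ to each name $x$, so that $h(x')=h(x)\sigma$ whenever a letter $\sigma$ stands between stamps named $x$ and $x'$ in some node. Put $h(\triangleright)=1$ and $h(\triangleleft)=w$, and give the fresh bits of each \textsf{Start} the corresponding prefixes of $w$. At a \textsf{Rewrite}$_{u,v}$ with outer names $x,x'$, soundness gives $h(x')=h(x)u=h(x)v$. Give each of its fresh bits the product of $h(x)$ and the corresponding prefix of $v$. This preserves the rule. At \textsf{Finish}, we get $w=h(\triangleleft)=h(\triangleright)w'=w'$ in the monoid, so the instance is positive.
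\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute the word machine $\cM$, find the structure of Lemma~\ref{lem:hyper} by search, and output $P_\cM$. Apply Theorem~\ref{thm:sim} and Proposition~\ref{prop:word}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Let \textsf{Finish} output a new nonaccepting state $\mathsf{key}$. Add a gate \textsf{Try} with domain $\{\mathsf{key},\mathsf{acc}\}$, which keeps $\mathsf{acc}$ and turns $\mathsf{key}$ into $\mathsf{acc}$ with probability $1/2$, leaving it unchanged otherwise. No circuit succeeds if all its tries are unlucky, so $\delta_m\geq2^{-m}$. For a positive instance, $\delta_m\leq2^{m_0-m}$ for some $m_0$. Every circuit that can succeed contains a \textsf{Finish} node, so the proof of Proposition~\ref{prop:word} still gives $\delta_m\geq1/2$ for the other instances. By Theorem~\ref{thm:sim}, both exponents of $P_\cM$ equal $\log2$ in the first case and $0$ in the second.

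Now change the mixed slots only: with probability $\zeta/2$, all users receive one fixed point of $e_\star$, and otherwise the outputs are drawn as before. The new channel $P'$ is signaling, so $\Elow(P')>0$ by \eqref{eq:signal}. Since $P'\geq(1-\zeta/2)P_\cM$ entrywise, we have $\epsilon_n^\star(P')\geq(1-\zeta/2)^n\epsilon_n^\star(P_\cM)$, and thus $\Eup(P')\leq\Eup(P_\cM)+\zeta$. The protocol in the upper bound of Theorem~\ref{thm:sim} has no mixed slot, so $\Elow(P')\geq\log2$ for a positive instance.
\end{proof}

\section{Channels Outside the Construction}
\label{sec:other}

\subsection{Channels Without Zero Entries}

The zero entries of $P_\cM$ are essential to Theorem~\ref{thm:main}. Without them, feasibility has a simple test. The proof is a form of reverse hypercontractivity \cite{mos}.

\begin{proposition}[Dichotomy for positive channels]
\label{prop:positive}
Let $J\geq2$, and let $P$ be symmetric with all entries at least $p>0$. If $P$ is signaling, then $\Elow(P)>0$. If $P$ is mute, then $\epsilon_n^\star(P)\geq J^{-2k}$ for all $n$, where $k=\lceil1+2p^{-3}\rceil$.
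\end{proposition}
\begin{proof}
The first case is \eqref{eq:signal}. For the second, we show that, for any inputs and any $f,g\geq0$,
\begin{equation}
\EE[f(Y_1)^kg(Y_2)^k]\geq(\EE f(Y_1))^k\,(\EE g(Y_2))^k.
\label{eq:reverse}
\end{equation}
Normalize both means to $1$, and let $1+\Delta$ be the larger of $\max f$ and $\max g$. Then $|f-1|$ and $|g-1|$ are at most $\Delta/p$, so $\EE[fg]\geq1-\Delta^2/p^2$. With probability at least $p$ both functions take their maxima, and then $fg\geq1+\Delta$. The function $z^k-1-k(z-1)$ is nonnegative for $z\geq0$, and at least $\binom k2\Delta^2$ for $z\geq1+\Delta$. Hence $\EE[(fg)^k]\geq1-k\Delta^2/p^2+p\binom k2\Delta^2\geq1$.

Choose an identifier $z$ with $\PP\{Z_1=z\}\geq1/J$. Let $\alpha_t$ be the probability of $Z_1=z$ given the seed of user $1$ and its outputs up to time $t$, and define $\alpha'_t$ likewise for user $2$. Since the channel is mute, \eqref{eq:reverse} makes $(\alpha_t\alpha'_t)^k$ a submartingale. The variables $\alpha_0$ and $\alpha'_0$ are independent and identically distributed, so $\PP\{Z_1=Z_2=z\}\geq(\EE\alpha_0^k)^2\geq J^{-2k}$.
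\end{proof}

\subsection{Two Users}

Our construction needs a third user: property (U) fails for pairs as soon as a share is compatible with two states. The two-user exponent nevertheless contains a classical open problem.

Let $G$ be a graph on $[K]$, and let $\alpha_n$ be the independence number of its $n$-th strong power. Its Shannon capacity \cite{shannon} is $\Theta(G)=\lim_n\alpha_n^{1/n}$. Define a deterministic channel $P_G$ with inputs in $[K]$ as follows. If the two inputs are equal or adjacent, both users receive $0$. Otherwise the user with the smaller input receives $1$ and the other receives $2$.

\begin{proposition}[Graph capacity as an exponent]
\label{prop:graph}
For every $n$, $\epsilon_n^\star(P_G)=1/(2\alpha_n)$. Hence both exponents equal $\log\Theta(G)$.
\end{proposition}
\begin{proof}
Let each user send a uniform word from a largest independent set of the strong power. Its identifier is its first nonzero output, or a fair coin if there is none. The error probability is $1/(2\alpha_n)$.

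Conversely, in any protocol a seed determines the word sent while only zeros are received, and the identifier $z$ chosen in that case. If the two words are equal or adjacent, the users do receive only zeros. By the Motzkin--Straus theorem \cite{ms}, two independent draws from any law on the vertices of a graph are equal or adjacent with probability at least the reciprocal of its independence number. Conditioning on both users having the same $z$, we find an error probability of at least $\sum_z\PP(z)^2/\alpha_n\geq1/(2\alpha_n)$.
\end{proof}

\section{Conclusion}

With three or more users, symmetry breaking over a finite memoryless channel is as expressive as computation by randomized circuits. Its error exponent cannot be computed or approximated, and its feasibility cannot be decided. Any exact theory of the problem posed in \cite{zcy} must therefore restrict the class of channels. The following questions are not answered here.
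\begin{itemize}
\item \emph{Two users.} Is reliable symmetry breaking decidable for $J=2$? By Proposition~\ref{prop:graph}, an algorithm that approximates the exponent would also approximate the Shannon capacity of every graph.
\item \emph{Positive channels.} Feasibility is decidable when no entry is zero, but we do not know whether the exponent is then computable. In particular, our results do not close the gap left in \cite{zcy} for the noisy bandit channel.
\item \emph{Other tasks.} Our converse uses the fact that distinct identifiers form a valid tuple of shares. We have not treated leader election, where most users make the same choice.
\end{itemize}

\appendix[Construction of the Rigid Hypergraph]

We prove Lemma~\ref{lem:hyper}. Let $V=[N]$ with $N\to\infty$, and put $D=\lceil N^{1/9}\rceil$ and $\gamma=N^{-1/20}$. Implied constants depend only on $J$ and $|\cQ|$, and ``with high probability'' means with probability tending to $1$. Independently for each $J$-subset of $V$, give it each color $q\in\cQ$ with probability $\lambda=D/\binom{N-1}{J-1}$, and no color otherwise. Let $R_q^0$ be the family of sets of color $q$, and $R^0$ the union of these families. Delete every edge that lies on a cycle of $R^0$ of length at most $4$. This defines $R_q$ and $R$, and gives (H1).

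\paragraph{Few edges are deleted}
For $k\leq8$, the expected number of families of $k$ edges of $R^0$ that cover fewer than $k(J-1)$ points is $O(N^{k(J-1)-1}\lambda^k)=O(D^8/N)=o(1)$. Assume that there is none. Then a connected family of at most $8$ edges has at most one cycle in its incidence graph. Consequently, no two points lie in three edges of $R^0$, and the deleted edges through any point all belong to one short cycle. So each point lies in at most $4$ deleted edges, and at most $4N$ edges are deleted in all.

\paragraph{A spectral estimate}
Fix $q$, and let $H$ be the point--edge incidence matrix of $R_q$. Let $\Pi$ be the orthogonal projection onto the constant vectors, and put $M=D(I+(J-1)\Pi)$.

We use the matrix Bernstein inequality \cite{tropp}. If $X_e$ are independent, centered, symmetric $N\times N$ matrices of norm at most $b$, and $\|\sum_e\EE X_e^2\|\leq\sigma^2$, then
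\[
\PP\Bigl\{\Bigl\|\sum_eX_e\Bigr\|\geq x\Bigr\}\leq2N\exp\Bigl(-\frac{x^2/2}{\sigma^2+bx/3}\Bigr).
\]
Apply it to the centered summands of $\sum_{e\in R_q^0}\one_e\one_e^{\mathsf T}$, with $b=J$, $\sigma^2=J^2D$ and $x=\gamma D/2$. The mean of this sum is within $O(D/N)$ of $M$ in norm, and the deletions change the sum by at most $4J$. Since $\gamma^2D\geq N^{1/90}$, with high probability
\begin{equation}
\|HH^{\mathsf T}-M\|\leq\gamma D.
\label{eq:spectral}
\end{equation}
The diagonal entries show that every point has degree $D(1+O(\gamma))$ in $R_q$.

Suppose that a nonempty set $X\subseteq V$ meets every edge of $R_q$ in either no point or at least $k$ points. Then \eqref{eq:spectral} gives
\[
kD|X|(1-O(\gamma))\leq\sum_{e\in R_q}|e\cap X|^2=\one_X^{\mathsf T}HH^{\mathsf T}\one_X\leq D|X|\Bigl(1+(J-1)\frac{|X|}N+\gamma\Bigr),
\]
so that
\begin{equation}
\frac{|X|}N\geq\frac{k-1}{J-1}-O(\gamma).
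\label{eq:expand}
\end{equation}
With $k=J$, this shows that every component has more than $N/2$ points. Hence $R_q$ is connected.

\paragraph{Exactly uniform shares}
Write $HH^{\mathsf T}=M(I-W)$, and let $\|\cdot\|_\infty$ denote the largest absolute row sum. By \eqref{eq:spectral}, $\|W\|\leq\gamma$. Also $\|M^{-1}\|_\infty\leq2/D$ and $\|HH^{\mathsf T}\|_\infty=O(D)$, so $\|W\|_\infty=O(1)$. For $k>10$ we have $\|W^k\|_\infty\leq\sqrt N\gamma^k=\gamma^{k-10}$. Therefore $\sum_{k\geq0}\|W^k\|_\infty=O(1)$, and $\|(HH^{\mathsf T})^{-1}\|_\infty=O(1/D)$.

The vector $z=(HH^{\mathsf T})^{-1}(D\one-H\one)$ is thus rational, with entries $O(\gamma)$. The edge weights $\one+H^{\mathsf T}z$ are positive for large $N$, and their sum over the edges through any point is exactly $D$. Normalizing them gives $\omega_q$ and proves (H2).

\paragraph{Rigidity}
Fix $q$ and a map $f:V\to V$ whose set $X$ of moved points has size at least $N/J$. Call a $J$-set $e$ a \emph{witness} if $f(e)\neq e$ and $f(e)\notin R^0$.

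We first show that there are $\Omega(N^J)$ witnesses whenever no two points lie in three edges of $R^0$. Draw $v_1$ uniformly from $X$ and $v_2,\dots,v_J$ uniformly from $V$, independently. With probability $1-O(1/N)$, these points are distinct and $f(v_1)$ is not among them, so they form a set $e$ with $f(e)\neq e$. Let $\pi$ be the largest atom of $f(v_2)$. Given the other images, at most two values of $f(v_2)$ complete an edge of $R^0$, and a completion also requires $f(v_2)\neq f(v_3)$. So the images form an edge of $R^0$ with probability at most $\min\{2\pi,1-\pi^2\}<5/6$. This gives the required number of witnesses.

Whether $e$ is a witness depends on the color of $f(e)$, so we decouple the two. The graph that joins $e$ to $f(e)$, whenever the latter is a different $J$-set, has an orientation with out-degrees at most $1$. It is therefore $3$-colorable. Fix such a partition of the $J$-sets into three classes, depending only on $f$. The set of witnesses in a class is determined by the colors of the sets outside that class. Condition on these colors. If the class contains $\Omega(N^J)$ witnesses, the number of them that receive color $q$ is binomial with mean $\Omega(ND)$. By the Chernoff bound, it is at most $4N$ with probability $e^{-\Omega(ND)}$.

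There are at most $3|\cQ|N^N$ choices of the class, $q$ and $f$, and $D/\log N\to\infty$. So with high probability, every such $f$ has more than $4N$ witnesses in each $R_q^0$. One of them survives the deletions, and $f$ does not map it onto an edge of $R$.

Finally, let $f$ map every edge of $R_q$ onto an edge of $R$, and let $X$ be its set of moved points. By (U), no edge of $R_q$ meets $X$ in exactly one point. If $X$ were nonempty, \eqref{eq:expand} with $k=2$ would give $|X|\geq N/J$ for large $N$, which we have just excluded. So $f$ is the identity, and (H3) holds.\hfill$\blacksquare$

\end{document}
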